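\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xL}{\mathbf{x}_L}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ps}[2]{\langle#1,#2\rangle}
\newcommand{\coul}{\ast|\cdot|^{-1}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}[.]

\title{Dissociation in the diatomic Hartree model:\\ a short proof and the tunneling prefactor}
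\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the restricted Hartree model of the hydrogen molecule, in dimensions two and three, as the distance between the nuclei tends to infinity. A theorem of Cazalis describes the energy and the two lowest eigenpairs of the mean-field hamiltonian in this limit. We give a short proof of it, which consists in completing a square in the Coulomb energy and inserting one pair of explicit barriers into Herring's flux formula. The same argument improves the convergence rates and turns the known bounds on the spectral gap into an asymptotic formula.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main theorem}

\subsection{Diatomic Hartree model}
Let $d\in\{2,3\}$ and place two unit charges at $\pm\xL$, where $\xL=(L/2,0,\dots,0)\in\R^d$. In both dimensions the interaction is $1/\abs{x}$, and we write
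\[
V_L(x)\coloneqq-\frac1{\abs{x-\xL}}-\frac1{\abs{x+\xL}}\,,\qquad
D(f,g)\coloneqq\frac12\iint\frac{f(x)g(y)}{\abs{x-y}}\diff x\diff y\,.
\]
Two electrons sharing an orbital $v\in H^1(\R^d)$ have the Hartree energy
\[
\mathcal E_L(v)\coloneqq\int\abs{\nabla v}^2+\int V_L\abs v^2+D(\abs v^2,\abs v^2)+\frac1L\,,
\]
and the ground state energy per electron is
\begin{equation}\label{eq:EL}
\boxed{E_L\coloneqq\frac12\inf\Big\{\mathcal E_L(v)\ \Big|\ \int\abs v^2=2\Big\}\,.}
\end{equation}
Up to a phase there is exactly one minimizer $u_L^+>0$. It is even in $x_1$, and it is the nondegenerate ground state of
\[
h_L\coloneqq-\Delta+V_L+(u_L^+)^2\coul\,,
\]
with eigenvalue $\mu_L^+$. We shall see that for large $L$ this operator has a simple second eigenvalue $\mu_L^-$, with an eigenfunction $u_L^-$ which is odd in $x_1$. We normalize it by $\int(u_L^-)^2=2$ and $u_L^-\ge0$ on $\{x_1>0\}$.

\subsection{Monoatomic Hartree model}
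The energy of an isolated atom is
\begin{equation}\label{eq:I}
\boxed{I\coloneqq\inf\Big\{\int\abs{\nabla v}^2-\int\frac{\abs v^2}{\abs x}+D(\abs v^2,\abs v^2)\ \Big|\ \int\abs v^2=1\Big\}\,.}
\end{equation}
Its positive minimizer $u$ is unique and radial. It is the nondegenerate ground state of
\[
h\coloneqq-\Delta+W\,,\qquad W\coloneqq-|\cdot|^{-1}+\rho\coul\,,\qquad\rho\coloneqq u^2\,,
\]
with an eigenvalue $\mu=-\kappa^2$, where $\kappa>0$. The operators $h$ and $h_L$ are defined by their quadratic forms on $H^1(\R^d)$ and have essential spectrum $[0,\infty)$.

These facts about \eqref{eq:EL} and \eqref{eq:I} are needed to state the theorem. They are classical for $d=3$ \cite{BBL,Lieb} and are taken as known in \cite{Caz}. Appendix~\ref{app:existence} recalls the arguments in a form which covers $d=2$.

\subsection{Main result}
For a function $f$ on $\R^d$, we write $f^r\coloneqq f(\cdot-\xL)$ and $f^\ell\coloneqq f(\cdot+\xL)$.

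\begin{theo}\label{th:main}
Let $\alpha=0$ if $d=3$ and $\alpha>0$ if $d=2$. There is $c>0$ such that, as $L\to\infty$,
\begin{gather}
\label{eq:rates}
\abs{\mu_L^\pm-\mu}+\norm{u_L^\pm-(u^r\pm u^\ell)}_{H^{2-\alpha}(\R^d)}=
\begin{cases}O(L^{-3})&\text{if }d=2\,,\\ O(e^{-cL})&\text{if }d=3\,,\end{cases}\\
\label{eq:energy}
E_L=I+\begin{cases}\frac12\left(\frac{3m_1}4\right)^2L^{-5}+O(L^{-6})&\text{if }d=2\,,\\ O(e^{-cL})&\text{if }d=3\,,\end{cases}
\end{gather}
where $m_1\coloneqq\int\abs x^2\rho(x)\diff x$. Moreover, the limit $A\coloneqq\lim_{\abs x\to\infty}\abs x^{\frac{d-1}2}e^{\kappa\abs x}u(x)$ exists in $(0,\infty)$, and
\begin{equation}\label{eq:gap}
\boxed{\mu_L^--\mu_L^+=\big(1+o(1)\big)\,4\kappa A^2\Big(\frac{2\pi}{\kappa L}\Big)^{\frac{d-1}2}e^{-\kappa L}\,.}
\end{equation}
In particular, there is $C>0$ such that for $L$ large enough
\begin{equation}\label{eq:gapweak}
C^{-1}L^{-d}e^{-\sqrt{\abs\mu}L}\le\mu_L^--\mu_L^+\le Ce^{-\sqrt{\abs\mu}L}\,.
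\end{equation}
\end{theo}

This contains \cite[Theorem 1]{Caz}, with the correction of a constant explained in Remark~\ref{rem:half}. There, the rates in \eqref{eq:rates} are $O(L^{-3+\epsilon})$ and $O(L^{-\infty})$, the remainders in \eqref{eq:energy} are $o(L^{-5})$ and $O(L^{-\infty})$, and the gap estimate is \eqref{eq:gapweak}. The power of $L$ in the gap is left open in \cite{Caz}, and exponential rates for $d=3$ are conjectured.

\begin{rem}[The coefficient of $L^{-5}$]\label{rem:half}
In the arXiv version of \cite[Theorem 1]{Caz}, formula \eqref{eq:energy} is printed without the factor $\frac12$. That value is the coefficient for the total energy $2E_L$, and it cannot hold for $E_L$. Indeed, the trial state computation of the same paper gives $2E_L\le2I+(3m_1/4)^2L^{-5}+O(L^{-7})$, in agreement with \eqref{eq:energy}.
\end{rem}

Tunneling between two wells is well understood for linear operators; see Harrell \cite{Harrell}, Simon \cite{Simon} and Helffer--Sj\"ostrand \cite{HS}. The expression of the splitting as a flux through the mid-plane goes back to Landau--Lifshitz \cite[\S50]{LaLi}, Holstein \cite{Holstein} and Herring \cite{Herring}. It was recently used by Fefferman, Shapiro and Weinstein \cite{FSW} for distant, compactly supported wells.

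On the nonlinear side, Catto and Lions \cite{CL} studied the energy and the ground state of the present model for $d=3$, and obtained the asymptotics of $u$ in that dimension. Olgiati and Rougerie \cite{OR} estimated the gap for a Hartree functional in a confining double well.

The closest work is that of Cazalis \cite{Caz}, which contains the only earlier proof of \eqref{eq:gapweak} known to us. It first obtains convergence by compactness, then a priori decay of the molecular eigenfunctions, and then the rates by an induction on the exponent. The gap is estimated with Bessel barriers and the ground state substitution formula. We use none of the lemmas of \cite{Caz}, but we keep several of its ideas: the trial states $u^r\pm u^\ell$, the IMS localization, and the comparison of $u_L^+$ with a sum of two radial functions. Such comparison arguments are classical \cite{Agmon,HO}. Completing the square in the Coulomb energy is also standard, and is done in \cite{Caz} for a single atom.

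\subsection{Strategy of proof}
There are two steps.

First, we complete the square for the whole molecule, around the density $\rho^r+\rho^\ell$. Up to a constant, $\mathcal E_L$ becomes the quadratic form of the \emph{linear} operator $-\Delta+W^r+W^\ell$, plus a nonnegative term which is exponentially small at the trial state. One coercivity estimate for this operator (Proposition~\ref{prop:stability}) then gives \eqref{eq:rates} and \eqref{eq:energy} directly. No preliminary convergence, no iteration and no decay estimate for $u_L^\pm$ are needed.

Second, we trap both $u_L^+$ and $u_L^-$ between the even, respectively odd, combinations of two elementary radial functions (Proposition~\ref{prop:barriers}). The odd barriers vanish on $\{x_1=0\}$, so they also control the normal derivative of $u_L^-$ there. Green's formula on a half-space then gives the upper and the lower bound on the gap in one computation.

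\subsection{Notations and conventions}
All functions are real-valued, and $\norm\cdot$ and $\ps\cdot\cdot$ refer to $L^2(\R^d)$. Expressions such as $\ps v{hv}$ denote quadratic forms. Parity always refers to $x_1$. We assume throughout that $L$ is large. The positive constants $c,C$, and those implied by $\lesssim$ and $O$, do not depend on $L$. We use that $D$ is positive definite, since $|\cdot|^{-1}$ has a positive Fourier transform.

When $d=2$ it suffices to treat $\alpha\in(0,1)$. In both dimensions we set $p\coloneqq2/(1+\alpha)$, so that the Sobolev embeddings give $L^p\subset H^{-\alpha}$ and $H^{2-\alpha}\subset\mathcal C^0\cap L^\infty$.

\subsection{Organization of the paper}
Section~\ref{sec:eigen} collects elementary estimates. We prove \eqref{eq:rates} and \eqref{eq:energy} in Section~\ref{sec:quasi}, and \eqref{eq:gap} in Section~\ref{sec:gap}. The appendices contain a multipole expansion and the background on minimizers.

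\section{Properties of eigenfunctions}\label{sec:eigen}

\subsection{Regularity and comparison}
Integrating $v^2\dive(x/\abs x)=(d-1)v^2/\abs x$ by parts, and then using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:hardy}
\sup_y\int\frac{v(x)^2}{\abs{x-y}}\diff x\le2\norm v\norm{\nabla v}\,,\qquad
\norm{(fg)\coul}_{L^\infty}\le\norm f_{H^1}\norm g_{H^1}\,.
\end{equation}

\begin{lemma}[Regularity]\label{lem:reg}
Assume that $\abs{U(x)}\le M(1+\abs{x-y_1}^{-1}+\abs{x-y_2}^{-1})$. Then, for $v\in H^1$,
\[
\norm v_{H^{2-\alpha}}\le C(M,\alpha)\big(\norm{(-\Delta+U)v}_{H^{-\alpha}}+\norm v_{H^1}\big)\,.
\]
\end{lemma}
\begin{proof}
Since $(1-\Delta)v=(-\Delta+U)v+(1-U)v$, it is enough to bound $v/\abs{x-y_j}$ in $L^p(B(y_j,1))$ by $C\norm v_{H^1}$. For $d=3$ this is Hardy's inequality. For $d=2$ it is H\"older's inequality, because $|\cdot|^{-1}\in L^{4/(2+\alpha)}_{\rm loc}$ and $H^1\subset L^{4/\alpha}$.
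\end{proof}

Thus the eigenfunctions of $h$ and $h_L$ lie in $H^{2-\alpha}$, and are bounded and continuous. Outside any neighborhood of the nuclei their Laplacian is in $L^2\cap L^\infty$, so they are $H^2$ and $\mathcal C^1$ there.

We use the \emph{maximum principle} in the following form. Let $\Omega$ be $\R^d$, or a half-space, with a closed ball removed from its interior. Let $q>0$ be bounded on $\Omega$, and let $z\in H^2(\Omega)$ satisfy $(-\Delta+q)z\le0$. Suppose that on each component of $\partial\Omega$ either $z\le0$ or the normal derivative of $z$ vanishes. Then $z\le0$ in $\Omega$. Indeed, testing against $z_+=\max(z,0)$ gives $\int_\Omega(\abs{\nabla z_+}^2+qz_+^2)\le0$.

\subsection{Decay of \texorpdfstring{$u$}{u} and interaction of two atoms}
The electrostatic interaction between two unperturbed atoms is
\[
J_L\coloneqq\frac1L-2(\rho\coul)(2\xL)+(\rho\ast\rho\coul)(2\xL)\,.
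\]

\begin{prop}[Estimates for the atom]\label{prop:atom}
We have $u(x)\lesssim e^{-\kappa\abs x/2}$ on $\R^d$. For $\abs x\ge1$,
\[
\begin{aligned}
\abs{W(x)}&\lesssim\abs x^{-3}&\quad\text{and}\quad J_L&=(3m_1/4)^2L^{-5}+O(L^{-7})&&\text{if }d=2\,,\\
\abs{W(x)}&\lesssim e^{-c\abs x}&\quad\text{and}\quad J_L&=O(e^{-cL})&&\text{if }d=3\,.
\end{aligned}
\]
In particular $W\in L^1\cap L^p$.
\end{prop}
\begin{proof}
For $\abs x>2/\kappa^2$ we have $W-\mu\ge\kappa^2-1/\abs x\ge\kappa^2/2$, while $\Delta e^{-\kappa\abs x/2}\le\frac{\kappa^2}4e^{-\kappa\abs x/2}$. The maximum principle applied to $u-Ce^{-\kappa\abs x/2}$ gives the bound on $u$.

Hence $\rho$ and $\rho\ast\rho$ are radial, exponentially decaying probability densities. The other estimates follow by applying the multipole expansion (Lemma~\ref{lem:multipole}) to both of them. For $d=2$, let $m_2\coloneqq\int\abs x^4\rho$. Expanding $\abs{x+y}^2$ and $\abs{x+y}^4$ shows that $\rho\ast\rho$ has second moment $2m_1$ and fourth moment $2m_2+4m_1^2$. The terms of order $L^{-1}$ and $L^{-3}$ in $J_L$ therefore cancel, and the coefficient of $L^{-5}$ is $\frac9{64}\cdot4m_1^2$.
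\end{proof}

\section{Quasi-modes and rates of convergence}\label{sec:quasi}

\subsection{Construction of quasi-modes}
We introduce
\[
K\coloneqq-\Delta+W^r+W^\ell-\mu\,,\qquad\rho_L\coloneqq\rho^r+\rho^\ell\,,\qquad S\coloneqq\ps{u^r}{u^\ell}\,,\qquad
\varphi^\pm\coloneqq\frac{u^r\pm u^\ell}{\sqrt{1\pm S}}\,.
\]
The function $\varphi^+$ is even, $\varphi^-$ is odd, and $\norm{\varphi^\pm}^2=2$. Errors will be measured by
\[
\eta\coloneqq L^{-3}\quad\text{if }d=2\,,\qquad\eta\coloneqq e^{-c_0L}\quad\text{if }d=3\,.
\]
We fix $c_0>0$ so small that $\abs{W(x)}\lesssim\eta$ for $\abs x\ge L/4$, and that the finitely many exponentially small terms in the next proof are $O(\eta^2)$.

\begin{lemma}[Quasi-modes]\label{lem:quasi}
We have $S=O(\eta^2)$ and
\begin{gather}
\label{eq:q1}\norm{\varphi^\pm-(u^r\pm u^\ell)}_{H^{2-\alpha}}\lesssim\eta^2\,,\qquad\norm{(\varphi^+)^2-\rho_L}_{L^1\cap L^\infty}\lesssim\eta^2\,,\\
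\label{eq:q2}\norm{K\varphi^\pm}_{H^{-\alpha}}\lesssim\eta\,,\qquad\ps{\varphi^+}{K\varphi^+}=2\int W^\ell\rho^r+O(\eta^2)\,.
\end{gather}
\end{lemma}
\begin{proof}
Since $\abs{x-\xL}+\abs{x+\xL}\ge L$, Proposition~\ref{prop:atom} gives $u^ru^\ell\lesssim e^{-\kappa L/4}e^{-\kappa\abs{x-\xL}/4}$. This bounds $S$ and proves \eqref{eq:q1}, because $(\varphi^+)^2-\rho_L=(2u^ru^\ell-S\rho_L)/(1+S)$.

Next, $Ku^r=W^\ell u^r$. Where $\abs{x+\xL}\ge L/2$ we have $\abs{W^\ell}\lesssim\eta$, and elsewhere $u^r\lesssim e^{-\kappa L/4}$. As $u$ and $W$ are in $L^p$, we get $\norm{Ku^r}_{L^p}\lesssim\eta$, and the same holds for $u^\ell$ by symmetry. Finally, $\ps{\varphi^+}{K\varphi^+}=\frac2{1+S}\int W^\ell(\rho^r+u^ru^\ell)$ with $W\in L^1$.
\end{proof}

\subsection{Stability of the quasi-modes}
Let $\gamma>0$ be the distance from $\mu$ to the rest of the spectrum of $h$.

\begin{prop}[Stability]\label{prop:stability}
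Uniformly in $v\in H^1$, we have
\begin{equation}\label{eq:IMS}
\ps v{Kv}\ge\gamma\big(\norm v^2-\ps v{u^r}^2-\ps v{u^\ell}^2\big)-o(1)\norm v^2\,.
\end{equation}
Let $\varphi$ be $\varphi^+$ or $\varphi^-$. If $v$ has the parity of $\varphi$, with $\norm v^2=2$ and $\ps v\varphi\ge0$, then
\begin{equation}\label{eq:stab}
\ps v{Kv}-\ps\varphi{K\varphi}\ge c\norm{v-\varphi}_{H^1}^2-C\eta\norm{v-\varphi}_{H^1}\,.
\end{equation}
\end{prop}
\begin{proof}
Take a smooth partition $\chi_r^2+\chi_\ell^2=1$ with $\chi_r=1$ for $x_1\ge L/4$, $\chi_\ell=1$ for $x_1\le-L/4$, and gradients $O(L^{-1})$. We have $W^\ell=O(\eta)$ on the support of $\chi_r$, and symmetrically. The IMS formula \cite[Theorem 3.2]{CFKS} and the definition of $\gamma$ give
\begin{align*}
\ps v{Kv}&=\sum_{j\in\{r,\ell\}}\Big(\ps{\chi_jv}{K\chi_jv}-\int\abs{\nabla\chi_j}^2v^2\Big)\\
&\ge\gamma\sum_{j\in\{r,\ell\}}\big(\norm{\chi_jv}^2-\ps v{\chi_ju^j}^2\big)-CL^{-2}\norm v^2\,.
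\end{align*}
Since $\norm{\chi_ju^j-u^j}\to0$, this proves \eqref{eq:IMS}.

Now let $w\coloneqq v-\varphi$. The assumptions on $v$ imply $\ps w\varphi=-\frac12\norm w^2$ and $\norm w^2\le4$. By parity,
\[
\ps w{u^r}^2+\ps w{u^\ell}^2=\frac{1\pm S}2\ps w\varphi^2\le\frac{1\pm S}2\norm w^2\,,
\]
so \eqref{eq:IMS} yields $\ps w{Kw}\ge\frac\gamma3\norm w^2$. By \eqref{eq:hardy} we also have $\ps w{Kw}\ge\frac12\norm w_{H^1}^2-C\norm w^2$. A convex combination of the two bounds gives $\ps w{Kw}\ge c\norm w_{H^1}^2$. The left side of \eqref{eq:stab} equals $\ps w{Kw}+2\ps w{K\varphi}$, and we conclude with \eqref{eq:q2}.
\end{proof}

\subsection{Rate of convergence for \texorpdfstring{$u_L^+$}{uL+} and for the energy}

\begin{prop}[The nonlinear estimate]\label{prop:nonlinear}
We have
\[
\norm{u_L^+-\varphi^+}_{H^1}\lesssim\eta\qquad\text{and}\qquad2E_L=2I+J_L+O(\eta^2)\,.
\]
Moreover $h_L-\mu=K+B$, where $B$ is a potential with $\norm B_{L^\infty}\lesssim\eta$.
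\end{prop}
\begin{proof}
Expanding the last term below and using $\mu=I+D(\rho,\rho)$, we find for $\norm v^2=2$ the identity
\begin{equation}\label{eq:square}
\boxed{\mathcal E_L(v)=2I+\frac1L-2D(\rho^r,\rho^\ell)+\ps v{Kv}+D(v^2-\rho_L,v^2-\rho_L)\,.}
\end{equation}
The last term is nonnegative, and it is $O(\eta^2)$ for $v=\varphi^+$ by \eqref{eq:q1}. Since $u_L^+$ is even and positive, \eqref{eq:stab} applies to it. With $\delta\coloneqq\norm{u_L^+-\varphi^+}_{H^1}$, we obtain
\[
0\ge\mathcal E_L(u_L^+)-\mathcal E_L(\varphi^+)\ge c\delta^2-C\eta\delta-C\eta^2\,.
\]
Hence $\delta\lesssim\eta$ and $2E_L=\mathcal E_L(\varphi^+)+O(\eta^2)$. Furthermore,
\[
2D(\rho^r,\rho^\ell)=(\rho\ast\rho\coul)(2\xL)\,,\qquad\int W^\ell\rho^r=2D(\rho^r,\rho^\ell)-(\rho\coul)(2\xL)\,,
\]
so \eqref{eq:square} and \eqref{eq:q2} give $\mathcal E_L(\varphi^+)=2I+J_L+O(\eta^2)$. Finally,
\[
B=\big[(u_L^+-\varphi^+)(u_L^++\varphi^+)\big]\coul+\big[(\varphi^+)^2-\rho_L\big]\coul
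\]
is $O(\eta)$ in $L^\infty$, by \eqref{eq:hardy} and \eqref{eq:q1}.
\end{proof}

Together with the value of $J_L$ from Proposition~\ref{prop:atom}, this proves \eqref{eq:energy}.

\subsection{Rate of convergence for the two lowest eigenpairs}
From now on the problem is linear.

\begin{proof}[Proof of \eqref{eq:rates}]
The bottom of the spectrum of $h_L$ on even functions is $\mu_L^+$. Let $\mu_L^-$ be the bottom of its spectrum on odd functions. For $v$ and $\varphi$ as in \eqref{eq:stab}, we have $\abs{\int B(v^2-\varphi^2)}\lesssim\eta\norm{v-\varphi}$, and therefore
\begin{equation}\label{eq:stabB}
\ps v{h_Lv}-\ps\varphi{h_L\varphi}\ge c\norm{v-\varphi}_{H^1}^2-C\eta\norm{v-\varphi}_{H^1}\,.
\end{equation}
The right side is at least $-C\eta^2$, and $\ps\varphi{h_L\varphi}=2\mu+O(\eta)$ by \eqref{eq:q2}. The condition $\ps v\varphi\ge0$ only fixes the sign of $v$, so minimizing in each parity class gives $\mu_L^\pm=\mu+O(\eta)$.

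In particular $\mu_L^-$ is negative, hence an eigenvalue. Let $u_L^-$ be an odd eigenfunction with $\norm{u_L^-}^2=2$ and $\ps{u_L^-}{\varphi^-}\ge0$. The left side of \eqref{eq:stabB} is nonpositive for $v=u_L^-$, whence $\norm{u_L^--\varphi^-}_{H^1}\lesssim\eta$.

By \eqref{eq:IMS} and the min-max principle, the spectrum of $h_L$ below $\mu+\gamma/2$ has total multiplicity at most two. So $\mu_L^-$ is the second eigenvalue, and it is simple. The odd function $\sgn(x_1)\abs{u_L^-}$ has the same norm and energy as $u_L^-$, so it equals $u_L^-$ or $-u_L^-$. Closeness to $\varphi^-$ selects the first case, which is the normalization of the introduction.

It remains to pass from $H^1$ to $H^{2-\alpha}$. The function
\[
(h_L-\mu)(u_L^\pm-\varphi^\pm)=(\mu_L^\pm-\mu)u_L^\pm-K\varphi^\pm-B\varphi^\pm
\]
is $O(\eta)$ in $H^{-\alpha}$. Lemma~\ref{lem:reg} gives $\norm{u_L^\pm-\varphi^\pm}_{H^{2-\alpha}}\lesssim\eta$, and \eqref{eq:q1} ends the proof.
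\end{proof}

\section{Asymptotics of the spectral gap}\label{sec:gap}

\subsection{Sharp pointwise bounds for \texorpdfstring{$u_L^\pm$}{uL+-}}
We identify radial functions with functions of $t=\abs x$. For $s\in\{-1,1\}$, define
\[
b_s(t)\coloneqq t^{-\frac{d-1}2}\exp\big(-k_st-st^{-1/2}\big)\,,\qquad k_s\coloneqq\kappa-sL^{-2}\,.
\]
The correction $t^{-1/2}$ will absorb the tail of $W$, and the correction $L^{-2}$ will absorb the errors of size $\eta$. Both become negligible when $t$ is of order $L$. We also set
\[
a(R)\coloneqq R^{\frac{d-1}2}e^{\kappa R}u(R)>0\,,\qquad\Omega_R\coloneqq\{x\in\R^d\mid x_1>0\,,\ \abs{x-\xL}>R\}\,.
\]

\begin{prop}[Barriers]\label{prop:barriers}
There is $R_0$ such that, for each $R\ge R_0$ and all $L$ large enough (depending on $R$), we have on $\overline{\Omega_R}$
\begin{equation}\label{eq:barriers}
a(R)e^{-2/\sqrt R}\,\big(b_{-1}^r\pm b_{-1}^\ell\big)\le u_L^\pm\le a(R)e^{2/\sqrt R}\,\big(b_1^r\pm b_1^\ell\big)\,.
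\end{equation}
\end{prop}
\begin{proof}
Fix $s$ and the parity, and write $b=b_s$. We have $(-\Delta+q)u_L^\pm=0$ with $q\coloneqq W^r+W^\ell+B-\mu_L^\pm$. Since $\abs{x+\xL}\ge L/2$ when $x_1>0$, Propositions~\ref{prop:atom} and \ref{prop:nonlinear} and \eqref{eq:rates} give
\[
\abs{q-\kappa^2}\lesssim\abs{x-\xL}^{-3}+L^{-3}\qquad\text{on }\Omega_1\,.
\]
On the other hand, from $\Delta(t^{-\frac{d-1}2}f)=t^{-\frac{d-1}2}\big(f''+\frac{3-d}{4t^2}f\big)$ for $d\in\{2,3\}$, we compute
\[
\Delta b=(\kappa^2-sP)\,b\,,\qquad
P(t)\coloneqq\frac{\kappa+k_s}{L^2}+\frac{k_s}{t^{3/2}}-\frac{s(3-d)}{4t^2}+\frac3{4t^{5/2}}-\frac s{4t^3}\,.
\]
The first two terms of $P$ dominate. We can thus choose $R_0\ge1$, independent of $L$, such that for large $L$ the functions $b$ and $P$ are positive and decreasing on $[R_0,\infty)$, and
\[
q>0\,,\qquad\abs{q-\kappa^2}\le\tfrac12P^r\qquad\text{on }\Omega_{R_0}\,.
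\]

Let $\varepsilon\coloneqq s(q-\kappa^2)$. On $\Omega_{R_0}$ the right nucleus is the nearer one, so $0<b^\ell\le b^r$ and $0<P^\ell\le P^r$. With $\abs\varepsilon\le\frac12P^r$, this gives $\abs{P^\ell+\varepsilon}\le P^r+\varepsilon$. Hence, for both parities,
\[
s(-\Delta+q)(b^r\pm b^\ell)=(P^r+\varepsilon)\,b^r\pm(P^\ell+\varepsilon)\,b^\ell\ge0\,.
\]
Fix $R\ge R_0$. The function
\[
z\coloneqq s\Big(u_L^\pm-a(R)e^{2s/\sqrt R}(b^r\pm b^\ell)\Big)
\]
then satisfies $(-\Delta+q)z\le0$ in $\Omega_R$. On $\{x_1=0\}$ we have $\partial_1z=0$ in the even case and $z=0$ in the odd case. On the sphere $\abs{x-\xL}=R$, estimate \eqref{eq:rates} and the embedding $H^{2-\alpha}\subset L^\infty$ show that $z$ converges uniformly, as $L\to\infty$, to
\[
s\,u(R)\big(1-e^{s/\sqrt R}\big)<0\,.
\]
For large $L$ the maximum principle gives $z\le0$ in $\Omega_R$. The two values of $s$ are the two sides of \eqref{eq:barriers}.
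\end{proof}

\subsection{The flux through the mid-plane}

\begin{proof}[Proof of \eqref{eq:gap}]
Testing the equation for $u_L^\pm$ against $\zeta u_L^\mp$, with $\zeta\in\mathcal C_c^\infty(\R^d)$, we see that
\[
\dive\big(u_L^-\nabla u_L^+-u_L^+\nabla u_L^-\big)=(\mu_L^--\mu_L^+)\,u_L^+u_L^-
\]
in the sense of distributions on $\R^d$. This vector field is integrable, and it is $W^{1,1}$ on $\{\abs{x_1}<1\}$. Integration over $\{x_1>0\}$ gives Herring's formula
\begin{equation}\label{eq:herring}
\boxed{(\mu_L^--\mu_L^+)\int_{x_1>0}u_L^+u_L^-=\int_{\R^{d-1}}u_L^+(0,y)\,\partial_1u_L^-(0,y)\diff y\,.}
\end{equation}
The integral on the left tends to $1$, by \eqref{eq:rates}.

To estimate the right side, let $t\coloneqq(L^2/4+\abs y^2)^{1/2}$. At the point $(0,y)$ we have
\[
b_s^r+b_s^\ell=2b_s(t)>0\,,\qquad\partial_1(b_s^r-b_s^\ell)=-\frac Lt\,b_s'(t)>0\,.
\]
In the odd case, the three members of \eqref{eq:barriers} vanish on $\{x_1=0\}$, so their $x_1$-derivatives there are ordered in the same way. Multiplying these bounds by the even ones, we find that the right side of \eqref{eq:herring} lies between $a(R)^2e^{-4/\sqrt R}F_{-1}$ and $a(R)^2e^{4/\sqrt R}F_1$, where
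\[
F_s\coloneqq-2L\int_{\R^{d-1}}\frac{b_s(t)b_s'(t)}t\diff y=\big(1+o(1)\big)\,2\kappa L\int_{\R^{d-1}}t^{-d}e^{-2k_st}\diff y\,.
\]
Substitute $y=\sqrt L\,\xi$. As $L\to\infty$, the ratio $2t/L$ decreases to $1$, and
\[
2t-L=\frac{4\abs\xi^2}{1+\sqrt{1+4\abs\xi^2/L}}
\]
increases to $2\abs\xi^2$. Since $e^{-k_sL}\sim e^{-\kappa L}$, dominated convergence gives, for both values of $s$,
\[
F_s\sim2\kappa L\Big(\frac2L\Big)^dL^{\frac{d-1}2}e^{-\kappa L}\int_{\R^{d-1}}e^{-2\kappa\abs\xi^2}\diff\xi
=4\kappa\Big(\frac{2\pi}{\kappa L}\Big)^{\frac{d-1}2}e^{-\kappa L}\eqqcolon T_L\,.
\]

Let $\underline\lambda$ and $\overline\lambda$ be the lower and upper limits of $(\mu_L^--\mu_L^+)/T_L$ as $L\to\infty$. We have shown that
\[
a(R)^2e^{-4/\sqrt R}\le\underline\lambda\le\overline\lambda\le a(R)^2e^{4/\sqrt R}\qquad\text{for every }R\ge R_0\,.
\]
A single value of $R$ gives $0<\underline\lambda\le\overline\lambda<\infty$, which already implies \eqref{eq:gapweak}. Letting $R\to\infty$ in $\overline\lambda e^{-4/\sqrt R}\le a(R)^2\le\underline\lambda e^{4/\sqrt R}$ shows that $a(R)$ has a limit $A\in(0,\infty)$ and that $\underline\lambda=\overline\lambda=A^2$. This is \eqref{eq:gap}, and Theorem~\ref{th:main} is proved.
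\end{proof}

\appendix

\section{Multipole expansion}

\begin{lemma}\label{lem:multipole}
Let $\nu$ be a radial probability density with $\nu(x)\lesssim e^{-c\abs x}$, and let $M_j\coloneqq\int\abs y^j\nu(y)\diff y$. There is $c'>0$ such that, for $\abs x\ge1$,
\[
(\nu\coul)(x)=\frac1{\abs x}+
\begin{cases}
\dfrac{M_2}{4\abs x^3}+\dfrac{9M_4}{64\abs x^5}+O(\abs x^{-7})&\text{if }d=2\,,\\[2mm]
O(e^{-c'\abs x})&\text{if }d=3\,.
\end{cases}
\]
\end{lemma}
\begin{proof}
The region $\abs y>\abs x/2$ contributes $O(e^{-c'\abs x})$ to the convolution and to $M_0$, $M_2$ and $M_4$. For $\tau\le\frac12$, consider the mean of $\abs x/\abs{x-y}$ over the sphere $\abs y=\tau\abs x$. If $d=3$ it equals $1$, by harmonicity. If $d=2$, Parseval's identity for $(1-z)^{-1/2}=1+\frac12z+\frac38z^2+\cdots$ shows that it equals
\[
\frac1{2\pi}\int_0^{2\pi}\frac{\diff\theta}{\abs{1-\tau e^{i\theta}}}=1+\frac{\tau^2}4+\frac{9\tau^4}{64}+O(\tau^6)\,.
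\]
It remains to integrate against $\nu$.
\end{proof}

\section{Background on the minimizers}\label{app:existence}

We recall the standard arguments behind the facts listed in the introduction.

\paragraph{Existence and uniqueness.}
Let $\mathcal F$ be the atomic ($Z=1$) or the diatomic ($Z=2$) functional. On $\{\norm v^2\le Z\}$ it is coercive in $H^1$, by \eqref{eq:hardy}, and weakly lower semicontinuous. It therefore has a minimizer $v\ge0$ on this set. The kinetic energy is convex in $v^2$ \cite[Theorem 7.8]{LL} and $D$ is positive definite, so $v^2$ is unique and inherits the symmetries of $\mathcal F$.

Let $H$ be the mean-field operator of $v$. Its potential is a Coulomb term plus a bounded function tending to zero at infinity, so its essential spectrum is $[0,\infty)$. For $\norm f^2\le Z$ and $0<t<1$, the same convexity gives
\[
0\le\mathcal F\big(\sqrt{(1-t)v^2+tf^2}\big)-\mathcal F(v)\le t\big(\ps f{Hf}-\ps v{Hv}\big)+O(t^2)\,.
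\]
Thus $v$ also minimizes $\ps f{Hf}$ over $\norm f^2\le Z$. If $\norm v^2<Z$, this forces $H\ge0$. But for $0\ne f\in\mathcal C_c^\infty$ and $f_R=R^{-d/2}f(\cdot/R)$ we would have, as $R\to\infty$,
\[
R\ps{f_R}{Hf_R}\longrightarrow(\norm v^2-Z)\int\frac{f^2}{\abs x}<0\,.
\]
Hence $\norm v^2=Z$ and $v$ is a ground state of $H$. Such a ground state is nondegenerate and strictly positive \cite[Theorem 11.8]{LL}.

\paragraph{Negativity of $\mu$.}
Suppose that $\mu=0$, so that $h\ge0$ and $hu=0$. If $d=3$, Newton's theorem gives $W\le0$. Then $u$ is positive and superharmonic, so $u\ge c/\abs x$ for $\abs x\ge1$, which contradicts $u\in L^2$.

If $d=2$, take logarithmic cutoffs $f_n\ge0$: they are radial, nonincreasing, compactly supported, equal to $1$ on $B(0,n)$, and satisfy $\norm{\nabla f_n}\to0$. By rearrangement, $f_n^2\coul$ is maximal at the origin, so $\int Wf_n^2\le0$ and $\ps{f_n}{hf_n}\to0$. The Cauchy--Schwarz inequality for the nonnegative form of $h$ then gives $\int Wg=\lim_n\ps g{hf_n}=0$ for every $g\in\mathcal C_c^\infty$. This is impossible, since $W$ tends to $-\infty$ at the origin.

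\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, Bounds on exponential decay of eigenfunctions of Schr\"odinger operators, in \emph{Schr\"odinger Operators}, Lecture Notes in Math. 1159, Springer, 1985, 1--38.

\bibitem{BBL} R. Benguria, H. Brezis and E. H. Lieb, The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules, \emph{Comm. Math. Phys.} 79 (1981), 167--180.

\bibitem{CL} I. Catto and P.-L. Lions, Binding of atoms and stability of molecules in Hartree and Thomas--Fermi type theories, Part 3, \emph{Comm. Partial Differential Equations} 18 (1993), 381--429.

\bibitem{Caz} J. Cazalis, The diatomic Hartree model at dissociation, arXiv:2109.14940 (2021).

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem{FSW} C. L. Fefferman, J. Shapiro and M. I. Weinstein, Lower bounds on quantum tunneling for excited states, arXiv:2506.12650 (2025).

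\bibitem{Harrell} E. M. Harrell, Double wells, \emph{Comm. Math. Phys.} 75 (1980), 239--261.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, Multiple wells in the semi-classical limit I, \emph{Comm. Partial Differential Equations} 9 (1984), 337--408.

\bibitem{Herring} C. Herring, Critique of the Heitler--London method of calculating spin couplings at large distances, \emph{Rev. Mod. Phys.} 34 (1962), 631--645.

\bibitem{HO} T. Hoffmann-Ostenhof, A comparison theorem for differential inequalities with applications in quantum mechanics, \emph{J. Phys. A} 13 (1980), 417--424.

\bibitem{Holstein} T. Holstein, Mobilities of positive ions in their parent gases, \emph{J. Phys. Chem.} 56 (1952), 832--836.

\bibitem{LaLi} L. D. Landau and E. M. Lifshitz, \emph{Quantum Mechanics: Non-Relativistic Theory}, 3rd ed., Pergamon, 1977.

\bibitem{Lieb} E. H. Lieb, Thomas--Fermi and related theories of atoms and molecules, \emph{Rev. Mod. Phys.} 53 (1981), 603--641.

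\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{OR} A. Olgiati and N. Rougerie, The Hartree functional in a double well, arXiv:2004.14729 (2020).

\bibitem{Simon} B. Simon, Semiclassical analysis of low lying eigenvalues II. Tunneling, \emph{Ann. of Math.} 120 (1984), 89--118.

\end{thebibliography}

\end{document}
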